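# Ergodicity and number rigidity of point processes: cluster measures and the Peres–Sly conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a stationary point process that is quasi-invariant under compactly supported diffeomorphisms is ergodic under them if and only if it is tail trivial. Tail triviality also implies ergodicity of the associated diffusion, without number rigidity. This answers a question of Suzuki. We show that the quasi-invariant Poisson cluster measures of Bogachev and Daletskii are ergodic whenever the intensity of centres is infinite, which settles their open problem. The conditional measure classes of a translation-ergodic quasi-invariant process are described by one integer. For Poisson cluster processes this integer can undergo a phase transition, from non-Gibbs to Gibbs, in every dimension $d\ge2$. Finally, we prove the conjecture of Peres and Sly that an independently perturbed lattice is rigid if and only if it is deletion singular.

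## 1. Introduction

Let $\Gamma$ be the space of locally finite subsets of $\mathbb R^d$. Write $\gamma_A=\gamma\cap A$ and $N_A=|\gamma_A|$. Balls are open, and $B_r$ is the ball of radius $r$ about $0$. Let $\mathrm{Diff}$ be the group of compactly supported diffeomorphisms of $\mathbb R^d$.

A probability measure $\mu$ on $\Gamma$ is *quasi-invariant* if $\varphi_*\mu\sim\mu$ for all $\varphi\in\mathrm{Diff}$. It then defines a unitary representation on $L^2(\mu)$,
$$U_\mu(\varphi)F=(d\varphi_*\mu/d\mu)^{1/2}\,F\circ\varphi^{-1}.$$
A function $F$ is *invariant* if $F\circ\varphi=F$ a.e. for each $\varphi$. The measure $\mu$ is *Diff-ergodic* if all bounded invariant functions are constant. The equilibrium diffusion of $\mu$ is defined by the form
$$\mathcal E(u)=\int\sum_{x\in\gamma}|\nabla_xu(\gamma)|^2\,\mu(d\gamma).\tag{1}$$

Two basic problems of analysis on configuration spaces [VGG, AKR] are to decide when $U_\mu$ is irreducible and when the diffusion is ergodic. Diffeomorphisms and diffusions move points but do not create them. Both problems therefore concern the $\sigma$-fields
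$$\mathcal T_B=\sigma(\gamma_{B^c}),\quad \mathcal S_B=\sigma(\gamma_{B^c},N_B),\qquad \mathcal T=\bigcap_r\mathcal T_{B_r},\quad\mathcal S=\bigcap_r\mathcal S_{B_r}.$$
The measure is *tail trivial* if $\mathcal T$ is trivial. It is *(number) rigid* [GP] if, for every ball $B$, the count $N_B$ is a.s. a function of $\gamma_{B^c}$.

### Previous results

**Ergodicity.** Vershik, Gelfand and Graev [VGG] linked irreducibility to Diff-ergodicity and treated Poisson measures. Albeverio, Kondratiev and Röckner [AKR] related ergodicity to extremality for Gibbs measures.

The best general result I know is due to Suzuki [Su]. Under local regularity assumptions, tail triviality together with rigidity implies ergodicity of the diffusion; see [AS] for a recent application. He asks, as "a challenging question", whether rigidity can be removed.

**Cluster measures.** Bogachev and Daletskii [BD] proved quasi-invariance of Poisson cluster measures. Under a smoothness assumption they also proved irreducibility of the Dirichlet form. They left Diff-ergodicity and the irreducibility of $U_\mu$ open [BD, end of §4.2].

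**Perturbed lattices.** These are cluster processes with lattice centres and one-point clusters. Building on [HS], Peres and Sly [PS] showed that Gaussian perturbations of $\mathbb Z^d$, $d\ge3$, have two thresholds $0<\sigma_r\le\sigma_c<\infty$. The first is the threshold for rigidity, and the second is the threshold for detecting the deletion of one point.

They conjectured that $\sigma_r=\sigma_c$, and that the two properties are equivalent for all i.i.d. perturbations. For positive densities they proved that rigidity is equivalent to detecting the deletion of $k$ points for *every* $k$. They also gave a process with correlated perturbations in which one deletion can be detected but two cannot.

### New results

**Theorem A.** *Let $\mu$ be a probability measure on $\Gamma$ that is invariant under some nonzero translation.*

1. *$\mathcal S=\mathcal T$ modulo $\mu$-null sets.*
2. *If $\mu$ is quasi-invariant, the commutant of $U_\mu$ is $L^\infty(\mathcal T,\mu)$. Thus irreducibility of $U_\mu$, Diff-ergodicity and tail triviality are equivalent.*
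3. *Suppose that (1) is closable on a dense domain that contains the constants and consists of functions locally Lipschitz in any finitely many points. Suppose also that, for every ball $B$, the conditional law of $\gamma_B$ given $\mathcal S_B$ a.s. has a density bounded away from zero on compact sets of tuples of distinct points. Then every $u$ in the domain of the closure with $\mathcal E(u)=0$ is tail measurable. If $\mu$ is tail trivial, the associated semigroup satisfies $T_tu\to\int u\,d\mu$ in $L^2(\mu)$ for all $u\in L^2(\mu)$.*

The density assumption in part 3 can be replaced by the conditional irreducibility assumption of [Su]. Translation invariance cannot be dropped (§3). So the answer to Suzuki's question is yes for stationary or periodic processes, and no in general.

To define a Poisson cluster measure, take Poisson centres with intensity $\lambda\neq0$. Attach to them i.i.d. finite nonempty clusters with a permutation-symmetric law $\eta$ on $\bigsqcup_{n\ge1}(\mathbb R^d)^n$. Let $p_n$ be the probability that a cluster has size $n$.

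The translated clusters form a Poisson process $\mathcal X$ with intensity $\nu=\int\eta(\cdot-x)\,\lambda(dx)$. The law of their union is $\mu_{\rm cl}$. We use the hypotheses of [BD], imposed on the cluster sizes that occur:

> **(H)** The clusters meeting any given ball have finite $\nu$-measure. If $p_n>0$, the restriction of $\nu$ to $(\mathbb R^d)^n$ is equivalent to Lebesgue measure.

Under (H) all points are a.s. distinct. Also $\mu_{\rm cl}$ is quasi-invariant [BD], because a diffeomorphism replaces $\nu$ by an equivalent measure that differs from it only on a set of finite measure.

**Theorem B.** *Assume (H). Then $\mu_{\rm cl}$ is Diff-ergodic, and $U_{\mu_{\rm cl}}$ is irreducible, if and only if $\lambda(\mathbb R^d)=\infty$. For $d\ge2$ the same criterion holds for ergodicity of the law of $\mathcal X$ under the diagonal action of $\mathrm{Diff}$.*

No stationarity or smoothness is assumed in Theorem B.

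If $\gamma\triangle\gamma'$ is finite, put $c(\gamma,\gamma')=|\gamma'\setminus\gamma|-|\gamma\setminus\gamma'|$. Let $G(\mu)$ be the set of $k\in\mathbb Z$ for which some coupling $(\gamma,\gamma')$ of $\mu$ with itself satisfies
$$P\big(|\gamma\triangle\gamma'|<\infty,\ c(\gamma,\gamma')=k\big)>0.$$
Call $\mu$ *Gibbs* if it has a Papangelou intensity. This is a measurable $\kappa\ge0$ such that, for all measurable $f\ge0$,
$$E\sum_{x\in\gamma}f(x,\gamma\setminus\{x\})=E\int f(x,\gamma)\kappa(x,\gamma)\,dx .$$

**Theorem C.** *Let $\mu\ne\delta_\emptyset$ be stationary and ergodic under translations. Then $G(\mu)=m\mathbb Z$ for an integer $m\ge0$, the* modulus *of $\mu$. For every ball $B$, the configuration $\gamma_{B^c}$ determines $N_B$ modulo $m$, and $\mu$ is rigid exactly when $m=0$.*

*If $\mu$ is also quasi-invariant, the conditional law of $\gamma_B$ given $\gamma_{B^c}$ is a.s. equivalent to the Poisson law conditioned on that residue of $N_B$. In this case $\mu$ is Gibbs if and only if $m=1$.*

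**Theorem D.** *Assume (H) with $\lambda=z\,dx$, and let $m(z)$ be the modulus of $\mu_{\rm cl}$. Let $g=\gcd\{n:p_n>0\}$, and let $D$ be the diameter of a cluster.*

1. *$m(z)$ divides $g$, and $m(z')$ divides $m(z)$ for $z'>z$.*
2. *If $ED^d<\infty$, then $m(z)=g$ for small $z$. If moreover $d=1$, then $m(z)=g$ for all $z$.*
3. *If $d\ge2$, then $m(z)=1$ for large $z$.*

*Hence, if $d\ge2$, $g>1$ and $ED^d<\infty$, there is $z_c\in(0,\infty)$ such that $\mu_{\rm cl}$ is Gibbs for $z>z_c$ and is not Gibbs for $z<z_c$.*

For example, take a Poisson process of Gaussian pairs in the plane. At low intensity the exterior of a disc determines the parity of the number of points inside. At high intensity every number is possible. The exponent $d$ in part 2 cannot be lowered (§6.4).

Following [PS], a process $\Pi$ is *deletion singular* if, for every random point $Z$ of $\Pi$, the laws of $\Pi-\delta_Z$ and $\Pi$ are mutually singular. Only one point is deleted here. Some recent papers, such as [Dj], use the same term for the stronger property involving all finite deletions.

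**Theorem E (the Peres–Sly conjecture).** *Let $(\xi_i)_{i\in I}$ be countably many independent random points of $\mathbb R^d$ such that $\Pi=\sum_i\delta_{\xi_i}$ is a.s. locally finite. For finite $S\subset I$, let $P_S$ be the law of $\Pi_S=\sum_{i\notin S}\delta_{\xi_i}$. The following are equivalent:*

* *(a) $\Pi$ is rigid;*
* *(b) $\Pi$ is deletion singular;*
* *(c) $P_\emptyset\perp P_{\{i\}}$ for every $i$;*
* *(d) $P_S\perp P_T$ whenever $|S|\ne|T|$.*

*In particular $\sigma_r=\sigma_c$ for Gaussian perturbations of $\mathbb Z^d$, $d\ge3$.*

Theorem E needs no densities, moments or identical distribution. Its proof, in §7, can be read independently of the rest.

## 2. Preliminaries

The fields $\mathcal S_B$ and $\mathcal T_B$ decrease as $B$ grows. A function with an $\mathcal S_{B_r}$-measurable version for each $r$ has an $\mathcal S$-measurable version, obtained as a limsup. The same holds for $\mathcal T$.

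### Resampling

Let $\gamma$ have law $\mu$. To *resample $\gamma$ in $B$* is to draw a conditionally independent copy $\gamma'$ given $\gamma_{B^c}$. Then $\gamma'$ also has law $\mu$.

Let $\rho_B(\cdot\mid\gamma_{B^c})$ be the conditional distribution of $N_B$, and put
$$h_{B,k}(\gamma)=\rho_B(N_B(\gamma)+k\mid\gamma_{B^c}).$$
This is the probability that resampling changes the count by $k$.

**Lemma 1.** *Suppose that, on an event $H$, two random configurations $\gamma,\gamma'$ agree outside $B$ and $c(\gamma,\gamma')=k$. If $P(H,\ \gamma'\in\cdot)\ll\mu$, then $h_{B,k}(\gamma)>0$ a.s. on $H$.*

*Proof.* On $H$ we have $h_{B,k}(\gamma)=h_{B,0}(\gamma')$, and $h_{B,0}>0$ $\mu$-a.e. ∎

### A random diffeomorphism

Let $\mathrm{Diff}(B)$ consist of the diffeomorphisms equal to the identity outside the ball $B$. It acts transitively on the $n$-point subsets of $B$. For $d\ge2$ it also acts transitively on ordered $n$-tuples of distinct points.

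**Lemma 2.** *There is a random $\Phi\in\mathrm{Diff}(B)$ with the following property. For every tuple $\mathbf x$ of distinct points of $B$, the law of $\Phi(\mathbf x)$ is equivalent to Lebesgue measure on the orbit of $\mathbf x$.*

*Proof.* For each rational ball with closure in $B$, take a smooth bump function that is positive exactly on that ball. Multiply these functions by the coordinate vectors and list the resulting fields as $v_1,v_2,\dots$. Rescale them so that the $C^j$ norm and the Lipschitz constant of $v_j$ are at most $2^{-j-1}$. With $t_j$ i.i.d. uniform on $[-1,1]$, the map $\Psi=\mathrm{id}+\sum_jt_jv_j$ belongs to $\mathrm{Diff}(B)$.

Fix $\mathbf x=(x_1,\dots,x_n)$. The vectors $(v_j(x_1),\dots,v_j(x_n))$ include a positive multiple of every coordinate vector of $\mathbb R^{nd}$. So $\Psi(\mathbf x)-\mathbf x$ is the sum of a uniform point in a centred box and an independent vector whose support contains $0$. Hence $\Psi(\mathbf x)$ has a density, which is positive on a neighbourhood $O$ of $\mathbf x$.

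Choose a countable subset of $\mathrm{Diff}(B)$ that is dense in the uniform norm and closed under inverses. The images of $O$ under its elements cover the orbit of $\mathbf x$. Let $\Theta$ be independent of $\Psi$ and give positive mass to each element of this subset. Then $\Phi=\Theta\circ\Psi$ has the required property. ∎

**Lemma 3.** *Let $\mu$ be quasi-invariant.*

1. *Given $\mathcal S_B$, the law of $\gamma_B$ is a.s. equivalent to that of $N_B$ independent uniform points in $B$.*
2. *A bounded function is invariant if and only if it has an $\mathcal S$-measurable version.*
3. *The commutant of $U_\mu$ is $L^\infty(\mathcal S,\mu)$.*

Part 3 is a form of the criterion of [VGG].

*Proof.* Let $R_B$ be the Markov kernel that replaces the points in $B$ by equally many independent uniform points. By Lemma 2, the law of $\Phi\gamma$ is equivalent to $R_B(\gamma,\cdot)$ for each $\gamma$. Thus
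$$\mu\sim E[\Phi_*\mu]\sim\mu R_B.$$
The measures $\mu$ and $\mu R_B$ agree on $\mathcal S_B$. Disintegrating gives part 1.

If $F$ is invariant, Fubini's theorem gives $F(\Phi\gamma)=F(\gamma)$ a.s. So $F=R_BF$ a.e., and $R_BF$ is $\mathcal S_B$-measurable. The converse is immediate. This proves part 2.

For part 3, let $b\ge0$ be smooth and positive exactly on $B$. Let $\varphi$ be the time-one map of the vector field $b(x)e_1$. Unless $\gamma_B$ is empty, $\varphi$ strictly increases the sum of the first coordinates of its points. So every finite $\varphi$-invariant measure is carried by $\{N_B=0\}$.

If $U_\mu(\varphi)F=F$, then $|F|^2\mu$ is such a measure. Conversely, every $F$ supported on $\{N_B=0\}$ is fixed. The projection onto the fixed vectors is therefore multiplication by $1_{\{N_B=0\}}$.

An operator commuting with $U_\mu$ commutes with all these projections. The events $\{N_B=0\}$ generate the $\sigma$-field of $\Gamma$, so the operator commutes with $L^\infty(\mu)$. It is therefore multiplication by a bounded function. Such a multiplication commutes with $U_\mu$ exactly when the function is invariant. ∎

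## 3. Proof of Theorem A

The idea is to compensate a local change in the number of points by the opposite change far away. Related results for sequences and lattice systems are due to Berbee and den Hollander [BH] and Schmidt [Sch]. The use of distant translates of a local move follows the latter.

**Part 1.** Let $F$ be bounded and $\mathcal S$-measurable. Then $F(\gamma)=F(\gamma'')$ whenever $\gamma\triangle\gamma''$ is finite and $c(\gamma,\gamma'')=0$.

Let $\tau$ be a translation, by a vector $a\ne0$, that preserves $\mu$. Fix a ball $B$ and $k\in\mathbb Z$. Obtain $\gamma'$ from $\gamma$ by resampling in $B$. Obtain $\gamma''_l$ from $\gamma'$ by resampling in $B+la$, with fresh randomness. All three configurations have law $\mu$.

If $F_0$ depends only on a bounded region, then $F_0(\gamma')=F_0(\gamma''_l)$ for large $l$. Such functions are dense in $L^1(\mu)$, so
$$E|F(\gamma')-F(\gamma''_l)|\to0.\tag{2}$$

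Put $h=h_{B,-k}$ and $W=|F(\gamma)-F(\gamma')|\,1_{\{c(\gamma,\gamma')=k\}}$. If $c(\gamma,\gamma')=k$ and $c(\gamma',\gamma''_l)=-k$, then $F(\gamma)=F(\gamma''_l)$. Consequently
$$E[W\,h(\tau^{-l}\gamma')]=E\big[W\,1_{\{c(\gamma',\gamma''_l)=-k\}}\big]\le E|F(\gamma''_l)-F(\gamma')|.$$
Take Cesàro averages in $l$. By (2) and the mean ergodic theorem,
$$E[W\,\bar h(\gamma')]=0,$$
where $\bar h$ is the conditional expectation of $h$ given the $\tau$-invariant $\sigma$-field.

We have $\bar h>0$ a.e. on $\{h>0\}$. By Lemma 1 with the roles of $\gamma,\gamma'$ exchanged, $h(\gamma')>0$ a.s. on $\{c(\gamma,\gamma')=k\}$. Hence $W=0$ a.s.

Since $k$ was arbitrary, $F(\gamma)=F(\gamma')$ a.s. This says that $F=E[F\mid\mathcal T_B]$. It holds for every $B$, so $F$ has a $\mathcal T$-measurable version.

**Part 2** follows from part 1 and Lemma 3.

**Part 3.** Let $\mathcal E(u)=0$. Choose $u_j$ in the initial domain with
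$$\sum_j\big(\|u_j-u\|_2^2+\mathcal E(u_j)\big)<\infty.$$
Condition on $\mathcal S_B$. For almost every value of $(\gamma_{B^c},N_B)$, we have $u_j\to u$ and $\nabla u_j\to0$ locally in $L^2(dx)$ on the set of tuples of distinct points of $B$.

So $u$ is locally constant on this set. It is also symmetric, and the set is connected modulo permutations, so $u$ is constant there. This step is exactly what the conditional irreducibility assumption of [Su] supplies.

Thus $u$ is $\mathcal S$-measurable, and hence tail measurable by part 1. By the spectral theorem, $T_t$ converges strongly to the projection onto $\{u:\mathcal E(u)=0\}$. This gives the last assertion. ∎

**Translation invariance cannot be dropped.** A Poisson process with Gaussian intensity is quasi-invariant and tail trivial. Its total number of points $N$ is a nonconstant invariant function. Moreover, $e^{-N}$ has zero energy. It is the limit of $\exp(-\sum_{x\in\gamma}\chi(x/r))$ for a smooth cutoff $\chi\ge0$ equal to $1$ near $0$, and these functions have energy $O(r^{-2})$.

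## 4. Proof of Theorem B

If $\lambda$ is finite, the total number of points is a nonconstant invariant function. So assume $\lambda(\mathbb R^d)=\infty$. Then $\nu(B_r^n)\to\infty$ whenever $p_n>0$.

Let $K_{B,n}$ be the number of clusters of size $n$ contained in $B$. Let $\mathcal G_B$ be generated by these numbers and by the clusters not contained in $B$.

A bounded invariant function $F$ of $\gamma$ is $\mathcal S_B$-measurable by Lemma 3, and hence $\mathcal G_B$-measurable. For $d\ge2$ the same is true of a bounded invariant function $F$ of $\mathcal X$. Indeed, by Lemma 2 for ordered tuples, $F$ a.s. equals its average over uniform repositionings of all points in $B$. This average is $\mathcal G_B$-measurable.

Let $Y=\exp(-\sum_{C\in\mathcal X}f(C))$, where $f\ge0$ vanishes except on clusters of size at most $n_0$ contained in a fixed ball. Such variables span a dense subspace of $L^2$. Put $a_n=\int_{(\mathbb R^d)^n}(1-e^{-f})\,d\nu$. For large $B=B_r$,
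$$E[Y\mid\mathcal G_B]=\prod_{n\le n_0,\ p_n>0}\Big(1-\frac{a_n}{\nu(B^n)}\Big)^{K_{B,n}} .$$
As $r\to\infty$, $K_{B,n}/\nu(B^n)\to1$ in probability. So the product converges boundedly in probability to $\prod_n e^{-a_n}=EY$. Hence
$$E[FY]=E\big[F\,E[Y\mid\mathcal G_B]\big]\to EF\cdot EY.$$
It follows that $F$ is constant. Irreducibility follows from Lemma 3. ∎

## 5. Proof of Theorem C

**The group.** By Lemma 1 and resampling, $k\in G(\mu)$ if and only if $\mu(h_{B,k}>0)>0$ for some ball $B$.

Let $B\subset A$ be balls. Applying Lemma 1 in $A$ to a resampling in $B$ shows that $\{h_{B,k}>0\}\subset\{h_{A,k}>0\}$ modulo null sets. So the increasing union $\bigcup_r\{h_{B_r,k}>0\}$ is translation invariant modulo null sets. By ergodicity,
$$k\in G(\mu)\quad\Longrightarrow\quad\mu(h_{B_r,k}>0)\to1.\tag{3}$$

Let $k,l\in G(\mu)$. By (3), for a large ball $B$ both $h_{B,k}$ and $h_{B,l}$ are positive on a common set of positive measure. Two independent resamplings in $B$ then have counts differing by $k-l$ with positive probability. So $G(\mu)$ is a subgroup $m\mathbb Z$ of $\mathbb Z$.

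Resampling a.s. changes $N_B$ by an element of $G(\mu)$. Hence $\gamma_{B^c}$ determines $N_B$ modulo $m$. Rigidity means that $h_{B,k}=0$ a.e. for all $B$ and all $k\ne0$, that is, $m=0$.

**The conditional laws.** Now let $\mu$ be quasi-invariant. By Lemma 3(1), it suffices to show that for $k\in G(\mu)$ we have $h_{B,k}>0$ a.e. on $\{N_B+k\ge0\}$.

Take $A=B_r\supset B$ and $H=\{h_{A,k}(\gamma)>0,\ N_B(\gamma)+k\ge0\}$. On $H$, form $\gamma'$ by replacing $\gamma_B$ with $N_B+k$ independent uniform points of $B$.

Condition on $\gamma_{A^c}$. The law of $\gamma_A$ is absolutely continuous with respect to the Poisson law on $A$. Hence so is the law of $\gamma'_A$ on $H$. The latter is carried by counts $n$ with $\rho_A(n\mid\gamma_{A^c})>0$. Lemma 3(1) now gives $P(H,\ \gamma'\in\cdot)\ll\mu$. By Lemma 1, $h_{B,k}>0$ a.e. on $H$. Let $r\to\infty$ and use (3).

**The Gibbs property.** If $m=1$, then $\mu$ is equivalent to the product of its marginal outside $B$ and the Poisson law in $B$. By Mecke's formula, its reduced Campbell measure is equivalent to $dx\otimes\mu$ on $B\times\Gamma$. This holds for every $B$, and the Radon–Nikodym derivative is the required $\kappa$.

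Conversely, suppose $\mu$ is Gibbs. On $\{N_B\ge1\}$, delete a uniformly chosen point of $\gamma_B$. The resulting law is absolutely continuous with respect to $\mu$. Lemma 1 gives $-1\in G(\mu)$. ∎

## 6. Proof of Theorem D

The process $\mathcal X$ is mixing under translations, so Theorem C applies. Write $G_z=m(z)\mathbb Z$.

Suppose $p_n>0$. Replace the clusters of size $n$ contained in a ball by an independent copy. This changes the count by $n$ with positive probability, so $n\in G_z$.

If $z'>z$, we may add the same independent cluster process of intensity $z'-z$ to both members of a coupling. So $G_z\subset G_{z'}$. This proves part 1.

For part 2, consider any coupling $(\gamma,\gamma')$. Extend it to a coupling $(\mathcal X,\mathcal X')$ by sampling the clusters from their conditional laws. The two cluster processes may be dependent in an arbitrary way.

Fix a ball $B$. On the event that $\gamma$ and $\gamma'$ agree outside $B$, we will a.s. find a bounded set $W\supset(\gamma\cup\gamma')\cap B$ that splits no cluster of either process. Then
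$$c(\gamma,\gamma')=|\gamma'_W|-|\gamma_W|\in g\mathbb Z,$$
which gives $m(z)=g$.

### 6.1. Dimension one

Choose $L>0$ with $zE(D-2L)_+<1/2$. Call $x\in\mathbb Z$ a *gap* if $[x-L,x+L]$ contains no point. By (H), this has probability $p>0$.

Given that $x$ is a gap, the clusters avoiding this interval still form a Poisson process with their original intensity. So the probability that some cluster has points on both sides of it is at most $zE(D-2L)_+$.

Apply the ergodic theorem to each of $\mathcal X$ and $\mathcal X'$. On either half-line, gaps have density $p$, and gaps straddled by a cluster have density less than $p/2$. If $\gamma$ and $\gamma'$ agree outside $B$, they have the same distant gaps. So each half-line contains infinitely many gaps straddled in neither process. Take $W$ to be an interval containing $B$ between two such gaps.

### 6.2. Low intensity

We adapt Gouéré's multiscale argument [G]. A pigeonhole step deals with the dependence between the two processes.

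Use the maximum norm, also for diameters. Let $Q(x,r)$ be the closed cube of radius $r$ about $x$, and let $L_k=30^k$. The *anchor* of a cluster is its first point. Anchors form a Poisson process of intensity $z$, independently marked by diameters.

Define *bad* pairs $(x,k)$ for a single cluster process. The pair $(x,0)$ is bad if $Q(x,4)$ contains an anchor. For $k\ge1$, the pair $(x,k)$ is bad if one of the following holds:

* a cluster anchored in $Q(x,4L_k)$ has diameter greater than $L_{k-1}$;
* there are $x_1,x_2\in L_{k-1}\mathbb Z^d\cap Q(x,3L_k)$, more than $8L_{k-1}$ apart, such that $(x_1,k-1)$ and $(x_2,k-1)$ are both bad.

By induction, badness of $(x,k)$ depends only on the clusters anchored in $Q(x,4L_k)$. So the two events in the second case are independent. Thus $b_k=\sup_xP((x,k)\text{ is bad})$ satisfies
$$b_0\le 8^dz,\qquad b_k\le Kb_{k-1}^2+KzL_{k-1}^dP(D>L_{k-1}),$$
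with $K$ depending only on $d$.

The sequence $L_k^dP(D>L_k)$ is bounded and tends to zero. For small $z$, induction gives $b_k\le1/(2K)$ for all $k$. Then $b_k\le b_{k-1}/2+o(1)$, so $b_k\to0$.

A *chain* is a sequence of points in which any two consecutive points lie in a common cluster of $\mathcal X$ or of $\mathcal X'$. Call $(x,k)$ *crossed* if a chain using only clusters of diameter at most $L_k$ runs from $Q(x,L_k)$ to the complement of $Q(x,3L_k)$.

*Claim. A crossed pair is bad for at least one of the two processes.*

For $k=0$, the first cluster of the chain shows this. Let $k\ge1$ and put $\ell=L_{k-1}$. Stop the chain at its first exit from $Q(x,3L_k)$. All its clusters are then anchored in $Q(x,4L_k)$. If one has diameter greater than $\ell$, we are done.

Otherwise all steps have length at most $\ell$. For each $r\in\{30\ell,45\ell,60\ell\}$, the chain contains a point whose distance from $x$ lies in $[r,r+\ell]$. Choose a point $x_r\in\ell\mathbb Z^d$ within distance $\ell$ of it.

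The three points $x_r$ are at least $12\ell$ apart, and $Q(x_r,3\ell)\subset Q(x,3L_k)$. So each $(x_r,k-1)$ is crossed. By induction, two of the three pairs are bad for the same process. This proves the claim.

Let $W$ be the set of points joined by chains to $(\gamma\cup\gamma')\cap B$. It splits no cluster. Suppose $B\subset Q(0,L_k)$ and $W\not\subset Q(0,3L_k)$. Then either $(0,k)$ is crossed, or a cluster of diameter greater than $L_k$ meets $Q(0,3L_k)$. The probability of this is at most
$$2b_k+2z\,8^d\,E[D^d;\,D>L_k]\longrightarrow0 .$$
So $W$ is a.s. bounded. This proves part 2.

### 6.3. High intensity

We will hide a uniform $\mathbb Z/n\mathbb Z$-valued flow in the clusters, and then send one unit of flow along an infinite path.

If $p_1>0$, part 1 applies. Otherwise fix $n\ge2$ with $p_n>0$. Let $zs$ be the density of $\nu$ on $(\mathbb R^d)^n$. The function $s$ is symmetric, invariant under diagonal translations, and positive a.e.

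**A subprocess.** For $v\in\mathbb Z^2\subset\mathbb Z^d$ let $\Delta_v=v+[0,1)^d$. Orient the edges of $\mathbb Z^2$ upwards and to the right. Consider these types of clusters of size $n$:

* type $v$: all $n$ points lie in $\Delta_v$;
* type $(e,j)$, for an edge $e=(u,v)$ and $1\le j\le n-1$: there are $j$ points in $\Delta_v$ and $n-j$ in $\Delta_u$.

Let $\mathcal Y$ contain independent Poisson$(t)$ numbers of clusters of each type. Points are independent and uniform in their cells, and each cluster is listed in random order. Then $\mathcal Y$ is a Poisson process whose intensity has density at most $t$.

Let $\mathcal Y^\varepsilon$ be obtained by discarding the clusters on which $s<\varepsilon$. For $z\ge t/\varepsilon$, the process $\mathcal X$ is the superposition of $\mathcal Y^\varepsilon$ and an independent Poisson process.

For suitable $t,\varepsilon$ we will couple two copies of the union of the clusters of $\mathcal Y^\varepsilon$. With positive probability they will agree outside $\Delta_0$ and have $c\equiv1\pmod n$. Since $n\in G_z$, this will give $1\in G_z$.

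**Construction.** The total variation distance between the Poisson$(t)$ law and a fixed shift of it tends to zero as $t\to\infty$. By maximal coupling we can therefore choose the following families, independently over edges and vertices.

* For each edge $e$, take vectors $M_e^0,\dots,M_e^{n-1}\in\mathbb Z_+^{n-1}$, each with i.i.d. Poisson$(t)$ coordinates. Call $e$ *good* if, for all $j\ge1$, $M_e^j-M_e^0$ is the $j$th coordinate vector.
* For each vertex $v$, take Poisson$(t)$ variables $M_v^0,\dots,M_v^3$. Call $v$ *good* if $M_v^q=M_v^0-q$ for all $q$.

The couplings are chosen so that the probability of being good tends to $1$ as $t\to\infty$. Take also independent uniform points $Z_{v,1},Z_{v,2},\dots$ in each cell $\Delta_v$. Write $\omega$ for all these variables.

Let $[a]\in\{0,\dots,n-1\}$ denote the residue of $a$ modulo $n$. For a family $J=(J_e)$ of residues put
$$\sigma_v=\sum_{e\text{ ending at }v}[J_e]+\sum_{e\text{ starting at }v}[-J_e],\qquad q_v=\lfloor\sigma_v/n\rfloor\in\{0,1,2,3\}.$$

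Define $\mathcal Y(\omega,J)$ as follows. The numbers of clusters of types $(e,1),\dots,(e,n-1)$ are the coordinates of $M_e^{J_e}$. The number of type $v$ is $M_v^{q_v}$. These clusters require some number $N_v$ of points in $\Delta_v$. Allocate $Z_{v,1},\dots,Z_{v,N_v}$ to them in a fixed order of types.

For each fixed $J$, this produces a copy of $\mathcal Y$, up to the irrelevant order within clusters. Now take the $J_e$ i.i.d. uniform and independent of $\omega$.

Suppose $v$ and its four edges are good. Let $a_v$ be the number of points of $\Delta_v$ required by the edge clusters when $J=0$. Then
$$N_v=a_v+\sigma_v+n(M_v^0-q_v)=a_v+nM_v^0+[\sigma_v].\tag{4}$$
So $N_v$ depends on $J$ only through $\sigma_v$ modulo $n$.

**An infinite path.** Let $\bar N_v=\max_JN_v$. This is finite, since $N_v$ depends on only four of the $J_e$. Call $v$ *open* if both of the following hold:

* $v$ and its four edges are good;
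* $s\ge\varepsilon$ on every $n$-tuple of distinct points from $\{Z_{w,i}: w\text{ equal or adjacent to }v,\ i\le\bar N_w\}$.

Openness depends only on $\omega$, and has a finite range of dependence that does not depend on $t$ or $\varepsilon$. Its probability can be made arbitrarily close to $1$, by taking first $t$ large and then $\varepsilon$ small.

A finitely dependent field with sufficiently high density dominates an i.i.d. field of any prescribed density less than $1$ [LSS]. Oriented site percolation on $\mathbb Z^2$ has critical probability less than $1$. So we can fix $t,\varepsilon$ such that, with positive probability, an infinite oriented path of open vertices starts at $0$. On this event let $\mathsf P=\mathsf P(\omega)$ be the leftmost such path.

**The coupling.** Put $J'_e=[J_e-1]$ on the edges of $\mathsf P$, and $J'_e=J_e$ elsewhere. If there is no path, put $J'=J$. Conditionally on $\omega$, the family $J'$ is again i.i.d. uniform. Thus $\mathcal Y(\omega,J)$ and $\mathcal Y(\omega,J')$ have the same law.

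Suppose $\mathsf P$ exists, and compare the two processes.

* At a vertex off $\mathsf P$, all cluster counts and the allocation of points are unchanged.
* At a vertex $v\ne0$ of $\mathsf P$, one incoming and one outgoing value decrease by $1$. So $[\sigma_v]$ is unchanged, and by (4) so is $N_v$.
* At $0$, formula (4) shows that $N_0$ changes by $1$ or by $1-n$.

Before any cluster is discarded, the two unions therefore agree outside $\Delta_0$ and have $c\equiv1\pmod n$.

By openness, no cluster meeting a cell of $\mathsf P$ is discarded in either process. All other clusters are identical in the two processes. So the same points are discarded from both unions. This completes the proof of part 3. The statement about $z_c$ follows from parts 1–3 and Theorem C. ∎

### 6.4. Sharpness of the moment exponent

Consider pairs with $s(x,y)$ proportional to $(1+|x-y|)^{-\alpha}$, where $d<\alpha<2d$. Then $D$ has all moments of order less than $\alpha-d$. We show that $m(z)=1$ for every $z$, using the shell argument of [PS].

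Let $H_i=B_{2^i}\setminus B_{2^{i-1}}$ for $i\ge1$. As an independent summand, $\mathcal X$ contains Poisson numbers of uniform pairs of types $(H_i,H_i)$ and $(H_i,H_{i+1})$. Their means $t_i$ are of order $2^{i(2d-\alpha)}$.

A unit shift of the Poisson$(t_i)$ law is at total variation distance less than $1$ from it, and these distances are $O(t_i^{-1/2})$, hence summable. So two copies can be coupled in such a way that, with positive probability:

* the second has one more pair of type $(H_i,H_{i+1})$ for every $i\ge1$;
* the second has one fewer pair of type $(H_i,H_i)$ for every $i\ge2$.

On this event the shell counts agree, except for one extra point in $H_1$. Using the same sequence of uniform points in each shell for both copies gives $1\in G_z$.

## 7. Proof of Theorem E

The key step is an inequality between the laws $P_S$. Its proof is an alternating-path switching, a method familiar from monomer–dimer theory [HL].

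**Lemma 4.** *Let $C_1,\dots,C_K$ be disjoint bounded Borel sets, and let $n_1,\dots,n_K\ge0$ be integers. Put*
$$p_S=P\big(\Pi_S(C_a)=n_a\text{ for all }a\big).$$
*If $S,T$ are finite and $|S|<|T|$, then*
$$(|T|-|S|)\,p_S\,p_T\le\sum_{j\in T\setminus S}p_{S\cup\{j\}}\,p_{T\setminus\{j\}} .\tag{5}$$

*Proof.* Let $V$ be a finite set of *slots*, with $n_a$ slots belonging to $C_a$. Add two symbols: $\partial$ for "outside all cells" and $\dagger$ for "deleted". For $i\in I$ define
$$w_i(v)=P(\xi_i\in C_a)\ \text{ for a slot $v$ of }C_a,\qquad w_i(\partial)=P\Big(\xi_i\notin\bigcup_aC_a\Big),\qquad w_i(\dagger)=1 .$$

An *$S$-assignment* is a map $\alpha:I\to V\cup\{\partial,\dagger\}$ that takes each slot exactly once and satisfies $\alpha^{-1}(\dagger)=S$. Its weight is $w(\alpha)=\prod_iw_i(\alpha(i))$. By independence,
$$p_S=\frac1{n_1!\cdots n_K!}\sum_{\alpha\text{ an $S$-assignment}}w(\alpha).\tag{6}$$

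Let $\alpha$ be an $S$-assignment and $\beta$ a $T$-assignment. For $j\in T\setminus S$ define a path by
$$j_0=j,\qquad j_{l+1}=\beta^{-1}(\alpha(j_l))\quad\text{as long as }\alpha(j_l)\in V.$$
The step map is injective. Its range is the finite set $\beta^{-1}(V)$, which is disjoint from $T$. So each path is finite and self-avoiding, and paths with different starting points are disjoint.

A path ends at an index $j_L$ with $\alpha(j_L)\in\{\partial,\dagger\}$. If this value is $\dagger$, then $j_L\in S$. In that case $L\ge1$, so $j_L\in\beta^{-1}(V)$ and hence $j_L\in S\setminus T$. Therefore at least
$$|T\setminus S|-|S\setminus T|=|T|-|S|$$
of the paths end with the value $\partial$. Call their starting points *admissible*.

For an admissible $j$, the values of the two assignments along its path have the form
$$\alpha:\ (v_1,v_2,\dots,v_L,\partial),\qquad\beta:\ (\dagger,v_1,\dots,v_{L-1},v_L),$$
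where $L=0$ is allowed. Exchange these two rows and leave all other values unchanged. The result is an $(S\cup\{j\})$-assignment $\alpha'$ and a $(T\setminus\{j\})$-assignment $\beta'$.

At every index the unordered pair of values is preserved. Hence
$$w(\alpha')w(\beta')=w(\alpha)w(\beta).$$

The map $(\alpha,\beta,j)\mapsto(\alpha',\beta',j)$ is injective. Indeed, the path is recovered from $j$ by the rule $j_{l+1}=\alpha'^{-1}(\beta'(j_l))$, continued until $\beta'(j_l)=\partial$. Summing the weights over all triples with $j$ admissible, and using (6), gives (5). ∎

**(c) ⇒ (d).** Suppose $|S|<|T|$ and $P_S\not\perp P_T$. Put
$$Q=\sum_{R\subset S\cup T}P_R,\qquad f_R=\frac{dP_R}{dQ}\quad(R\subset S\cup T).$$

For $r\in\mathbb N$, let $\mathcal F_r$ be generated by the counts in the dyadic cubes of side $2^{-r}$ that partition $[-r,r)^d$. These $\sigma$-fields increase and generate the $\sigma$-field on counting measures.

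Apply (5) on each atom of $\mathcal F_r$ of positive $Q$-measure, and divide by the square of that measure. Martingale convergence gives
$$f_Sf_T\le\sum_{j\in T\setminus S}f_{S\cup\{j\}}\,f_{T\setminus\{j\}}\qquad Q\text{-a.e.}$$
The left side is positive on a set of positive $Q$-measure. So for some $j\in T\setminus S$, the product $f_Sf_{S\cup\{j\}}$ is positive on a set of positive measure. That is, $P_S\not\perp P_{S\cup\{j\}}$.

Now add independent copies of the points $\xi_i$, $i\in S$. This is a Markov kernel that sends $P_S$ to $P_\emptyset$ and $P_{S\cup\{j\}}$ to $P_{\{j\}}$. A Markov kernel sends a common nonzero minorant of two measures to a common nonzero minorant of their images. Hence $P_\emptyset\not\perp P_{\{j\}}$, contradicting (c).

**(d) ⇒ (a).** Suppose rigidity fails for a ball $B$. Resample $\Pi$ in $B$ to obtain $\Pi'$. Label its points $(\xi'_i)$ according to the conditional law of the labelling.

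With positive probability, the finite sets $\{i:\xi_i\in B\}$ and $\{i:\xi'_i\in B\}$ have different sizes. Deleting them leaves identical configurations. There are only countably many finite subsets of $I$. So $P(\Pi_S=\Pi'_T)>0$ for some deterministic $S,T$ with $|S|\ne|T|$. This contradicts (d).

**(a) ⇒ (b).** By rigidity there are measurable functions $n_r$ such that $\Pi$ a.s. belongs to
$$A=\big\{\zeta:\ \zeta(B_r)=n_r(\zeta|_{B_r^c})\text{ for all }r\in\mathbb N\big\}.$$
For any point $Z$ of $\Pi$, the configuration $\Pi-\delta_Z$ violates this identity as soon as $r>|Z|$. So it a.s. lies outside $A$.

**(b) ⇒ (c).** Take $Z=\xi_i$.

Finally, by [PS], a Gaussian perturbed lattice with $\sigma_r<\sigma<\sigma_c$ would be deletion singular but not rigid. Hence $\sigma_r=\sigma_c$. ∎

For perturbations with an everywhere positive density, Peres and Sly showed that failure of deletion singularity is equivalent to insertion tolerance and to deletion tolerance. Theorem E therefore gives a dichotomy: every such perturbed lattice is either rigid, or both insertion and deletion tolerant.

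## References

[AKR] S. Albeverio, Yu. G. Kondratiev, M. Röckner, *Analysis and geometry on configuration spaces*, J. Funct. Anal. 154 (1998), 444–500; and *The Gibbsian case*, ibid. 157 (1998), 242–291.

[AS] T. Assiotis, K. Suzuki, *Sine$_\beta$ is tail trivial*, arXiv:2610.10849.

[BD] L. Bogachev, A. Daletskii, *Poisson cluster measures: quasi-invariance, integration by parts and equilibrium stochastic dynamics*, J. Funct. Anal. 256 (2009), 432–478.

[BH] H. C. P. Berbee, W. Th. F. den Hollander, *Tail triviality for sums of stationary random variables*, Ann. Probab. 17 (1989), 1635–1645.

[Dj] Y. Djellouli, *Spectral rigidity of stochastic operators with heavy tailed perturbations*, arXiv:2611.09811.

[G] J.-B. Gouéré, *Subcritical regimes in the Poisson Boolean model of continuum percolation*, Ann. Probab. 36 (2008), 1209–1220.

[GP] S. Ghosh, Y. Peres, *Rigidity and tolerance in point processes: Gaussian zeros and Ginibre eigenvalues*, Duke Math. J. 166 (2017), 1789–1858.

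[HL] O. J. Heilmann, E. H. Lieb, *Theory of monomer-dimer systems*, Comm. Math. Phys. 25 (1972), 190–232.

[HS] A. E. Holroyd, T. Soo, *Insertion and deletion tolerance of point processes*, Electron. J. Probab. 18 (2013); arXiv:1007.3538.

[LSS] T. M. Liggett, R. H. Schonmann, A. M. Stacey, *Domination by product measures*, Ann. Probab. 25 (1997), 71–95.

[PS] Y. Peres, A. Sly, *Rigidity and tolerance for perturbed lattices*, arXiv:1409.4490.

[Sch] K. Schmidt, *Invariant cocycles, random tilings and the super-K and strong Markov properties*, Trans. Amer. Math. Soc. 349 (1997), 2813–2825.

[Su] K. Suzuki, *On the ergodicity of interacting particle systems under number rigidity*, Probab. Theory Related Fields 188 (2024); arXiv:2203.15750.

[VGG] A. M. Vershik, I. M. Gelfand, M. I. Graev, *Representations of the group of diffeomorphisms*, Russian Math. Surveys 30:6 (1975), 1–50.
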